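\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\ring}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Singularity confinement and the Laurent phenomenon for all $R$-systems}
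\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin and Pylyavskyy attached to every strongly connected digraph a birational dynamical system, the $R$-system, and expressed one step of it as a sum over arborescences. We describe how all of its iterates factor into irreducibles, for every digraph and all non-zero weights. It follows that every $R$-system has singularity confinement and a strong $\tau$-sequence, and that its degrees satisfy a linear recurrence. This covers birational rowmotion on every finite poset, including one for which confinement had been conjectured to fail. We also prove the zero entropy conjecture for cylindric posets, and we determine exactly when the Laurentness and coprimality conjectures for toric and bidirected digraphs hold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{birational toggle} acts on a labeling $X$ of a poset by changing a single label:
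\[X_v\longmapsto \frac{1}{X_v}\cdot\frac{\sum_{v\lessdot w}X_w}{\sum_{u\lessdot v}1/X_u}.\]
Toggling all elements along a linear extension gives the \emph{birational rowmotion} of Einstein and Propp~\cite{EP}. This map is periodic on rectangles~\cite{GR} and on the other minuscule posets~\cite{Ok}, and on rectangles its iterates are given by lattice path formulas~\cite{MR,JL}. For most posets it has infinite order.

Galashin and Pylyavskyy~\cite{GP} extended birational rowmotion to all strongly connected weighted digraphs. Their main theorem says that the toggle relations of a digraph have a unique solution, given by a sum over arborescences. Iteration produces the \emph{$R$-system}. They asked when an $R$-system has \emph{singularity confinement}~\cite{GRP}, when it can be written in terms of a \emph{$\tau$-sequence} of Laurent polynomials~\cite{Ho}, and what its \emph{algebraic entropy}~\cite{BV} is. They built $\tau$-sequences for several families from cluster algebras and Laurent phenomenon algebras, and conjectured them for several more. They also conjectured that a certain five-element poset has neither confinement nor a strong $\tau$-sequence. We know of no later work that settles these conjectures or treats these questions for general digraphs or general posets.

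We pass from one step to all steps. To each digraph we attach an explicit finite set $\B$, and we show that every iterate is, up to monomial factors, one fixed monomial in $|\B|$ Laurent polynomials, each irreducible or equal to $1$ (Theorem~\ref{thm:main}). Three consequences hold for every strongly connected digraph and all non-zero weights.
\begin{itemize}
\item Every singularity is confined within $|\B|$ steps (Corollary~\ref{cor:conf}).
\item There is a strong $\tau$-sequence (Theorem~\ref{thm:tau}).
\item The degrees satisfy a linear recurrence, and the entropy is the logarithm of an algebraic unit (Theorem~\ref{thm:deg}).
\end{itemize}
The last statement confirms for $R$-systems a conjecture of Bellon and Viallet~\cite{BV} which is false for general birational maps~\cite{BDJK}.

The proof combines the superpotential, whose conservation was found in~\cite{GP}, with an invariant volume form. Several of its ideas have precedents. The guiding fact is that a birational automorphism of a Calabi--Yau manifold contracts no divisor; see~\cite{CK} for the geometry of volume preserving maps. The elements of $\B$ are mutations of the superpotential in the sense of Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK}, who proved a finiteness result for mutations. The corresponding divisors are of the kind that Gross--Hacking--Keel~\cite{GHK} used to explain the Laurent phenomenon in cluster algebras. Hone~\cite{Ho} predicted that confined maps lift to Laurent recurrences, and recursive factorization~\cite{HK} finds such lifts in examples. Our degree counts follow the method of Halburd~\cite{Ha}. Takenawa~\cite{Ta} recently formulated that method with divisorial valuations and obtained linear recurrences under a finiteness assumption. The new point here is that such finiteness always holds for $R$-systems.

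Part~\ref{pt:gen} states the general results in Section~\ref{sec:main} and proves them in Sections~\ref{sec:vol}--\ref{sec:deg}. Part~\ref{pt:ex} turns to particular conjectures of~\cite{GP}. In Section~\ref{sec:small} we follow the singularities of the five-element poset until they disappear. In Section~\ref{sec:cyl} we show that degrees grow at most quadratically for cylindric posets. Sections~\ref{sec:rec}--\ref{sec:bi} settle the toric and bidirected conjectures, each of which holds outside an explicit family of counterexamples. This includes the universal case of the complete digraph, and it shows that the largest entropy on $n\ge3$ vertices is $\operatorname{arccosh}\binom{n-1}{2}$.

\part{General $R$-systems}\label{pt:gen}

\section{Main results}\label{sec:main}

Let $G=(V,E)$ be a strongly connected simple digraph with $n\geq2$ vertices. Let $k_0$ be a unique factorization domain of characteristic zero with fraction field $k$. Each edge $(u,v)$ has a weight $a_{uv}$ which is a unit of $k_0$, and $a_{uv}=0$ for non-edges. Taking $k_0$ to be a field allows arbitrary non-zero weights. The \emph{coefficient-free} system has $k_0=\Z$ and all weights $1$. The \emph{universal system with coefficients} has $k_0=\Z[x_e^{\pm1}:e\in E]$ and $a_e=x_e$.

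For variables $x=(x_v)_{v\in V}$, put
\[D_v=\sum_w a_{vw}\frac{x_w}{x_v},\qquad D_v^*=\sum_u a_{uv}\frac{x_v}{x_u},\qquad 
\gamma_v=\sum_T\prod_{u\neq v}a_{uT(u)}x_{T(u)}.\]
The last sum is over \emph{arborescences} rooted at $v$, that is, spanning trees with edges $(u,T(u))$ directed towards $v$. By~\cite[Theorem~2.3]{GP}, the toggle relations $D_v^*(x')=D_v(x)$ define a birational map $\phi:x\mapsto x'$ of the projective space $\PP^V$, and $x'_v=1/\gamma_v$. The $R$-system is $R(t)=\phi^t(x)$ for $t\in\Z$. The \emph{superpotential} is $W=\sum_vD_v=\sum_vD_v^*$.

We fix $s\in V$ and normalize $x_s=R_s(t)=1$. Let $\ring=k_0[x_v^{\pm1}:v\ne s]$, with fraction field $K$. We write $\doteq$ for equality up to a unit of $\ring$, and $\Pc$ for the set of irreducible elements of $\ring$ up to units. Vectors $\lambda\in\Z^V$ are taken modulo $(1,\dots,1)$ and normalized by $\lambda_s=0$. The indicator vector of $S\subset V$ is $\one_S$. For $r\in\Pc$, let $\mult_rR(t)=(\ord_rR_v(t))_{v\in V}$.

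\begin{definition}
Let $\Pi$ be the set of vectors $\lambda$ with $\lambda_u-\lambda_w\le1$ for all $(u,w)\in E$. An edge is \emph{tight} for $\lambda$ if equality holds. Let $W_\lambda$ be the sum of $a_{uw}x_w/x_u$ over the tight edges. Define $\B$ to be the set of pairs $b=(\lambda,f)$, where $\lambda=\lambda(b)\in\Pi\setminus\{0\}$ and $f$ is an irreducible factor of $W_\lambda$ in $\ring$, up to units.
\end{definition}

Since $G$ is strongly connected, $\Pi$ is finite and each non-zero $\lambda\in\Pi$ has a tight edge. Hence $\B$ is finite. Put $\langle r\rangle=r$ for $r\in\Pc$ and $\langle b\rangle=1$ for $b\in\B$.

\begin{theorem}\label{thm:main}
The map $\phi$ induces a permutation of $\Pc\sqcup\B$, also denoted $\phi$, such that
\begin{equation}\label{eq:main}
R_v(t)\doteq\prod_{b\in\B}\langle\phi^{-t}b\rangle^{\lambda_v(b)}\qquad\text{for all $v\in V$ and $t\in\Z$}.
\end{equation}
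\end{theorem}

\begin{example}
Let $E=\{(1,2),(2,3),(3,1),(1,3)\}$. Four vectors of $\Pi$ have more than one tight edge: $(1,0,0)$, $(-1,1,0)$, $(0,-1,1)$ and $(0,0,-1)$. Each gives one element of $\B$. They are the exponent vectors of $\tau_t,\dots,\tau_{t+3}$ in the formula
$R(t)=(\tau_t/\tau_{t+1}:\tau_{t+1}/\tau_{t+2}:\tau_{t+2}/\tau_{t+3})$
of~\cite[Section~4]{GP}, where $\tau$ is the Somos-$4$ sequence.
\end{example}

By~\cite[Definition~3.4]{GP}, singularity confinement means that for each irreducible $r$ we have $\mult_rR(t)=0$ for infinitely many $t\ge0$.

\begin{corollary}\label{cor:conf}
Every $R$-system has singularity confinement. More precisely, for each $r\in\Pc$ the vector $\mult_rR(t)$ always lies in $\Pi$, and it vanishes at least once among any $|\B|+1$ consecutive values of $t$.
\end{corollary}

\begin{proof}
By~\eqref{eq:main}, $\mult_rR(t)$ equals $\lambda(\phi^tr)$ if $\phi^tr\in\B$, and $0$ otherwise. If $|\B|+1$ consecutive elements of the orbit of $r$ were in $\B$, two of them would coincide. The orbit would then be a cycle inside $\B$, although it contains $r$.
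\end{proof}

A \emph{strong $\tau$-sequence}~\cite[Definition~8.3]{GP} is a sequence of tuples $Y(t)=(Y_1(t),\dots,Y_M(t))$, $t\ge0$, of Laurent polynomials with the following properties.
\begin{itemize}
\item We have $Y(t+1)=P(Y(t))$ for a fixed tuple $P$ of rational functions.
\item Each $Y_i(t)$ is a monomial or is irreducible, and any two distinct ones are coprime.
\item Some fixed monomials in $Y(t)$ solve the $R$-system with generic initial conditions.
\end{itemize}

\begin{theorem}\label{thm:tau}
Every $R$-system admits a strong $\tau$-sequence.
\end{theorem}

Write $R(t)$ as a tuple of homogeneous polynomials with no common factor, and let $\deg R(t)$ be their degree in the vertex variables. For the universal system with coefficients one may also count the edge variables, as in~\cite{GP}. Our results hold with either convention.

\begin{theorem}\label{thm:deg}
The sequence $(\deg R(t))_{t\in\Z}$ satisfies a linear recurrence whose characteristic polynomial is monic, has integer coefficients and has constant term $\pm1$. The algebraic entropy $\lim_{t\to\infty}\frac1t\log\deg R(t)$ exists and is the logarithm of an algebraic unit.
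\end{theorem}

\begin{remark}
The variables must be inverted in Corollary~\ref{cor:conf}. By Lemma~\ref{lem:mon} below, a variable $x_v$ never disappears from $R(t)$, for any digraph.
\end{remark}

\section{The volume form}\label{sec:vol}

Let $M=\operatorname{diag}(D_v)-(a_{uv})$, so that $Mx=0$. Let $\Delta_v$ be the principal minor of $M$ that omits $v$. The Matrix-Tree theorem gives
\begin{equation}\label{eq:minor}
\Delta_v=\gamma_v\Big/\prod_{u\ne v}x_u .
\end{equation}
We need the arborescence formula in every characteristic, so we include the argument.

\begin{lemma}\label{lem:nonzero}
Over any field and for any non-zero weights, each $\gamma_v$ is non-zero, and $x\mapsto(1/\gamma_v)_v$ is a birational map that solves the toggle relations.
\end{lemma}

\begin{proof}
Order the vertices by increasing distance to $v$, and let $T(u)$ be the earliest out-neighbor of $u$. Then $T$ is an arborescence, and its monomial is lexicographically larger than that of any other. So $\gamma_v\neq0$, and $M$ has corank one.

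The columns of the adjugate of $M$ are proportional to $x$. By~\eqref{eq:minor}, its rows are proportional to $y=(\gamma_v)_v$. Thus $y^\top M=0$, and these equations are the toggle relations for $x'=1/y$. They express each $D_v$ rationally in $x'$. Finally, $x$ is recovered as the kernel of $M$.
\end{proof}

Let $G^\op$ be $G$ with all edges reversed. The proof shows that $M^\top$ is the matrix attached to $G^\op$ at the point $y=1/x'$. Therefore $\phi^{-1}=\iota\phi^\op\iota$, where $\iota(x)=1/x$.

Put $\omega=\bigwedge_{v\neq s}\dlog x_v$, with differentials taken over $k$. A birational self-map $\psi$ of $\PP^V$ over $k$ is a \emph{symmetry} if $\psi^*W=W$ and $\psi^*\omega=\pm\omega$.

\begin{proposition}
The map $\phi$ is a symmetry.
\end{proposition}

\begin{proof}
Adding the toggle relations gives $\phi^*W=W$, as in~\cite[Proposition~5.2]{GP}. Differentiating $Mx=0$ gives $x_v\,dD_v=-\sum_wM_{vw}x_w\dlog x_w$. Hence
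\[\bigwedge_{v\ne s}dD_v=(-1)^{n-1}\Delta_s\,\omega.\]
The same computation applies to $M^\top y=0$, and $M^\top$ has the same minor $\Delta_s\ne0$. So $\omega=\bigwedge_{v\ne s}\dlog(y_v/y_s)=(-1)^{n-1}\phi^*\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:val}

Put $d=n-1$. A \emph{divisorial valuation} $\nu:K^*\to\Z$ is the order of vanishing along a prime divisor of a normal $k$-variety with function field $K$. Such a variety is smooth at the generic point of the divisor. So every rational $d$-form has an order at $\nu$, which depends only on $\nu$. Let $\lambda(\nu)=(\nu(x_v))_v$.

We call $\nu$ \emph{monomial in $g_1,\dots,g_d$} if $\nu(\sum c_\alpha g^\alpha)=\min\{\nu(g^\alpha):c_\alpha\ne0\}$ for all Laurent polynomials over $k$. It is simply \emph{monomial} if this holds for the variables $x_v$. A birational map $\psi$ acts on valuations by $(\psi\nu)(g)=\nu(g\circ\psi)$.

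\begin{lemma}\label{lem:log}
For $g_1,\dots,g_d\in K^*$ we have $\nu(\dlog g_1\wedge\dots\wedge\dlog g_d)\ge-1$, with equality if and only if $\nu$ is monomial in $g_1,\dots,g_d$.
\end{lemma}

\begin{proof}
After an invertible monomial substitution, $\nu(g_i)=0$ for $i\geq2$. If also $\nu(g_1)=0$, the form is regular. In that case $\nu$ is not monomial in the $g_i$, because its residue field has transcendence degree $d-1$. Otherwise the form has at most a simple pole, with residue $\nu(g_1)\dlog\bar g_2\wedge\dots\wedge\dlog\bar g_d$. In characteristic zero this is non-zero exactly when the residue classes $\bar g_2,\dots,\bar g_d$ are algebraically independent. That condition says that $\nu$ is monomial in the $g_i$.
\end{proof}

Let $\lambda\neq0$, and grade Laurent polynomials by giving $x_v$ weight $\lambda_v$. Choose monomial coordinates $z,w_2,\dots,w_d$ such that $z$ has weight $m>0$ and the $w_i$ have weight $0$. Let $f\in k[w^{\pm1}]$ be irreducible, and put $\zeta=z/f^m$. Define $\nu_{\lambda,f}$ to be the order of vanishing along $f$ in the ring $k[\zeta^{\pm1},w^{\pm1}]$. If a Laurent polynomial $g$ has components $g_j$ of weight $j$, then
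\begin{equation}\label{eq:val}
\nu_{\lambda,f}(g)=\min_j\,(j+\ord_fg_j).
\end{equation}
Since $\omega=\pm\dlog\zeta\wedge\dlog w_2\wedge\dots\wedge\dlog w_d$, we have $\nu_{\lambda,f}(\omega)=0$.

For $b=(\lambda,f)\in\B$, the factor $f$ can be chosen of weight $0$. We identify $b$ with $\nu_{\lambda,f}$, and $r\in\Pc$ with $\ord_r$. These valuations are pairwise distinct.

\begin{proposition}\label{prop:class}
The divisorial valuations with $\nu(\omega)=0$ and $\nu(W)\ge0$ are exactly the elements of $\B$ and the elements of $\Pc$ that are not primes of $k_0$.
\end{proposition}

\begin{proof}
The listed valuations have both properties, by~\eqref{eq:val}. Conversely, let $\nu$ have both properties. Suppose first that $\lambda=\lambda(\nu)\ne0$, and choose $z,w$ as above.

By Lemma~\ref{lem:log}, $\nu$ is not monomial. So the prime ideal $\mathfrak p=\{g\in k[w^{\pm1}]:\nu(g)>0\}$ is non-zero. Let $f\in\mathfrak p$ be a non-zero polynomial of least degree. It is irreducible. One of its partial derivatives, say $\partial_2f$, is non-zero and therefore not in $\mathfrak p$. We have
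\[\omega=\pm\frac{f}{w_2\,\partial_2f}\,\dlog z\wedge\dlog f\wedge\dlog w_3\wedge\dots\wedge\dlog w_d.\]
Since $\nu(\omega)=0$, Lemma~\ref{lem:log} shows that $\nu(f)=1$ and that $\nu$ is monomial in $z,f,w_3,\dots,w_d$. So the residue classes of $\zeta=z/f^m,w_3,\dots,w_d$ are algebraically independent. It follows that $\mathfrak p$ has height one, so $\mathfrak p=(f)$. It also follows that $\bar\zeta$ is transcendental over the fraction field of $k[w^{\pm1}]/(f)$. Hence $\nu=\nu_{\lambda,f}$.

Let $h=\max_{(u,w)\in E}(\lambda_u-\lambda_w)$. Strong connectivity gives $h\ge1$. Let $W'\neq0$ be the component of $W$ of weight $-h$. By~\eqref{eq:val}, the inequality $\nu(W)\geq0$ implies that $f^h$ divides $W'$.

Suppose $h\ge2$. Newton polytopes add under multiplication, so the Newton polytope of $W'$ has an edge of lattice length at least $2$. In homogeneous coordinates its endpoints are roots $\one_w-\one_u$. Their difference is at least twice a non-zero vector of the root lattice, so it has squared length at least $8$. This forces the two roots to be opposite, which is impossible since both have weight $-h$. Thus $h=1$, $W'=W_\lambda$, and $(\lambda,f)\in\B$.

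If $\lambda=0$, run the argument of the second paragraph without $z$, using all $d$ variables as the $w_i$. It gives $\nu(f)=1$ and $\mathfrak p=(f)$, so $\nu=\ord_f$.
\end{proof}

In particular, every symmetry permutes the valuations listed in Proposition~\ref{prop:class}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to consider a prime $p$ of $k_0$. Apply Lemma~\ref{lem:nonzero} over the fraction field of $k_0/(p)$. It shows that the $R_v(1)$, $v\neq s$, have order $0$ at $p$ and algebraically independent reductions. So $\phi$ fixes $\ord_p$. Therefore $\phi$ permutes $\Pc\sqcup\B$.

For $g\in K^*$ and $r\in\Pc$ we have $\ord_rg(R(t))=(\phi^tr)(g)$. By unique factorization,
\begin{equation}\label{eq:master}
g(R(t))\doteq\prod_{\nu\in\Pc\sqcup\B}\langle\phi^{-t}\nu\rangle^{\nu(g)}.
\end{equation}
The case $g=x_v$ is~\eqref{eq:main}.
\end{proof}

We record two further facts.

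\begin{lemma}\label{lem:mon}
The group of symmetries permutes the monomial valuations, with finite orbits. For the universal system with coefficients, the same holds for valuations over $\Q$ that are monomial in the vertex and edge variables together.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:log}, these are the valuations at which $\omega$, respectively $\omega\wedge\bigwedge_e\dlog x_e$, has a pole. So they are permuted. Along an orbit, the numbers $\nu(a_e)$ and $\nu(W)=\min_{(u,w)\in E}(\nu(a_{uw})+\lambda_w-\lambda_u)$ are constant. By strong connectivity this leaves finitely many $\lambda$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $b=(\lambda,f)\in\B$ and suppose that $\phi^{-1}b\in\Pc$. Then $\lambda=\one_S$ for some $S\subset V$, and the matrix $(a_{uw})_{u\in S,\,w\notin S}$ has rank one and at least two non-zero rows.
\end{proposition}

\begin{proof}
For each $w$ we have $b(D_w^*)=(\phi^{-1}b)(D_w)\ge0$. By~\eqref{eq:val}, $f$ divides the sum of $a_{uw}/x_u$ over the tight edges $(u,w)$. A non-zero linear form in the $1/x_u$ is a unit or is irreducible. So the non-zero sums are proportional and have at least two terms. In particular, $\lambda$ takes the same value at all tails of tight edges.

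Let $c$ be an integer with $\min\lambda<c\le\max\lambda$. Some edge leaves $\{v:\lambda_v\ge c\}$. It is tight, and $\lambda$ equals $c$ at its tail. So there is only one such $c$, which means $\lambda=\one_S$. The tight edges are then exactly the edges leaving $S$.
\end{proof}

\section{Constructing $\tau$-sequences}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Let $\Cc$ consist of all $\phi^ib$ with $b\in\B$, $0\le i\le j$ and $\phi^jb\in\B$. It is a finite set containing $\B$. Within each orbit that meets $\B$, it is a whole cycle or a finite segment. If $c\in\Cc$ and $\phi^{-1}c\notin\Cc$, then $\phi^{-1}c\in\Pc$, and we choose a representative $r_c\in\ring$ of it.

The tuple $Y$ has entries $Y_v$ for $v\ne s$ and $Y_c$ for $c\in\Cc$. Put $X_s=1$ and $X_v=Y_v\prod_{b\in\B}Y_b^{\lambda_v(b)}$. Define $Y'=P(Y)$ by
\begin{equation}\label{eq:tau}
Y_c'=\begin{cases}Y_{\phi^{-1}c}&\text{if }\phi^{-1}c\in\Cc,\\[2pt]
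r_c(X)\prod_{b\in\B}Y_b^{-b(r_c)}&\text{otherwise,}\end{cases}
\qquad
Y_v'=\phi(X)_v\prod_{b\in\B}(Y_b')^{-\lambda_v(b)}.
\end{equation}
Start with $Y_v(0)=x_v$ and $Y_c(0)=\langle c\rangle$. By construction, $X(t)=R(t)$.

By~\eqref{eq:master},
\[r_c(R(t))\doteq\langle\phi^{-t-1}c\rangle\prod_{b\in\B}\langle\phi^{-t}b\rangle^{b(r_c)}.\]
So $Y_c(t)\doteq\langle\phi^{-t}c\rangle$ by induction on $t$. Then $Y_v(t)$ is a unit by~\eqref{eq:main}. Thus every entry is a monomial or an irreducible Laurent polynomial.

Suppose that $Y_c(t)$ and $Y_{c'}(t')$ are not coprime, where $t\ge t'$. Then $c'=\phi^{-(t-t')}c$, and all intermediate elements of the orbit lie in $\Cc$. The first case of~\eqref{eq:tau} gives $Y_c(t)=Y_{c'}(t')$.
\end{proof}

\begin{remark}
There is also a Laurent phenomenon with a free initial seed. Use~\eqref{eq:tau} with $\B$ in place of $\Cc$, and let all $n-1+|\B|$ entries of $Y(0)$ be independent variables. The substitution $x=X(0)$ identifies $k_0[Y(0)^{\pm1}]$ with $\ring[Y_b(0)^{\pm1}:b\in\B]$. The same induction shows that every entry of $Y(t)$ is a unit or an irreducible element of this ring.
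\end{remark}

\section{Algebraic entropy}\label{sec:deg}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
To count vertex variables only, take $k_0=k$ and work on $\PP^V$. To count edge variables too, work on $\PP^V\times\PP^E$ over $\Q$. In that case we set one edge variable to $1$, let $k_0$ be the Laurent polynomial ring in the others, and define the degree of a hypersurface as the sum of its two degrees.

In both cases the prime divisors of the ambient space are the elements of $\Pc$ and the coordinate hyperplanes. Let $\Dc$ be the union of $\Pc$, $\B$ and the $\phi$-orbits of the coordinate hyperplanes. By Lemma~\ref{lem:mon}, $\Dc\setminus\Pc$ is finite.

Let $\mathrm{Cl}$ be the free abelian group on $\Dc$ modulo the elements $\sum_\nu\nu(g)\,\nu$ for $g\in K^*$. Taking $g=r\in\Pc$ shows that $\mathrm{Cl}$ is generated by $\Dc\setminus\Pc$. The permutation $\phi$ preserves the relations, so it acts as an automorphism of this finitely generated group.

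Give each prime divisor of the ambient space its usual degree, and give every other element of $\Dc$ degree $0$. Principal divisors have degree $0$, so this defines a homomorphism $\deg:\mathrm{Cl}\to\Z$. Put
\[H_t=-\sum_{\nu\in\Dc}\min_v\nu(R_v(t))\cdot\nu.\]
Then $H_t=\phi^{-t}H_0$. Write $R_v(t)=\tilde R_v/\tilde R_s$, where the homogeneous polynomials $\tilde R_v$ have no common factor. A prime divisor $\nu$ of the ambient space has coefficient $\nu(\tilde R_s)$ in $H_t$, so $\deg H_t=\deg R(t)$. The recurrence now follows from the Cayley--Hamilton theorem for $\phi^{-1}$ acting on $\mathrm{Cl}$ modulo torsion.

Degrees are submultiplicative, so $\rho=\lim(\deg R(t))^{1/t}$ exists. The rational function $\sum_{t\ge0}\deg R(t)\,z^t$ has positive coefficients, so it has a pole at $1/\rho$ by Pringsheim's theorem. Thus $\rho$ is a root of the characteristic polynomial.
\end{proof}

\part{Specific examples}\label{pt:ex}

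\section{A five-element poset}\label{sec:small}

The digraph $G(P)$ of a poset $P$ is its Hasse diagram directed upwards, with an extra vertex $s$ that points to the minimal elements and receives edges from the maximal ones. In this section and the next, all weights are $1$ and $k_0=\Q$.

The toggle at $v\in P$ replaces $x_v$ by $U_v/(x_vL_v)$, where $U_v=\sum_{(v,w)\in E}x_w$ and $L_v=\sum_{(u,v)\in E}1/x_u$. It exchanges $D_v$ with $D_v^*$ and negates $\omega$, so it is a symmetry. We can therefore follow a valuation one toggle at a time. By~\eqref{eq:val}, for $b=(\lambda,f)$ we have
\begin{equation}\label{eq:binom}
b(x_p+x_q)=\min(\lambda_p,\lambda_q)+\begin{cases}1&\text{if }f\doteq x_p+x_q,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $P$ have covering relations $1\lessdot3$, $1\lessdot4$, $2\lessdot4$ and $3\lessdot5$. Conjecture~10.8 of~\cite{GP} asserts that $G(P)$ has neither singularity confinement nor a strong $\tau$-sequence. Corollary~\ref{cor:conf} and Theorem~\ref{thm:tau} disprove both assertions.

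\begin{example}
The irreducible factors in $R(1)$ are $r=x_3+x_4$ and $r'=x_1x_4+x_2x_3+x_2x_4$. Toggle in the order $1,\dots,5$ and apply~\eqref{eq:binom}. Writing $\bar a$ for $-a$, the vectors $\mult_rR(t)$ for $t=1,\dots,14$ are
\[\begin{array}{ccccccc}
10111&0100\bar1&0\bar1\bar100&\bar11010&10101&\bar10\bar10\bar2&00\bar101\\
\bar10100&10010&\bar11\bar10\bar1&0\bar1001&01110&10000&00000
\end{array}\]
and the vectors $\mult_{r'}R(t)$ for $t=1,\dots,23$ are
\[\begin{array}{cccccccc}
000\bar10&\bar1\bar1\bar1\bar1\bar1&00011&01100&0\bar1\bar10\bar1&\bar11\bar110&001\bar11&\bar1\bar1\bar10\bar2\\
01\bar111&\bar101\bar10&0\bar1\bar11\bar1&\bar12\bar110&0\bar11\bar11&\bar10\bar11\bar2&01\bar101&\bar1\bar11\bar10\\
00\bar11\bar1&\bar11\bar100&0\bar1101&0101\bar1&00\bar1\bar10&\bar1\bar10\bar10&00000.
\end{array}\]
The conjecture rested on a simulation of fourteen steps. The exponent vectors of the factors $Y_1,\dots,Y_{24}$ reported there all occur in these lists. The vector reported for $Y_0$ is the sum of the eleventh and thirteenth entries of the first list, which suggests that two factors were not separated in that computation.
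\end{example}

\section{Cylindric posets}\label{sec:cyl}

Let $N\ge3$ and $\ell\ge4$. The cylindric poset has elements $(i,j)$ with $i\in\Z/2N\Z$, $1\le j\le\ell$ and $i\equiv j\pmod2$. Its covering relations are $(i,j)\lessdot(i\pm1,j+1)$, and we call $j$ the \emph{level}. Its digraph is $G_{N,\ell-2}$ in the notation of~\cite{GP}. The following proves~\cite[Conjecture~13.6]{GP}.

\begin{theorem}
The coefficient-free $R$-system of a cylindric poset satisfies $\deg R(t)=O(t^2)$. In particular, it has zero algebraic entropy.
\end{theorem}

\begin{proof}
We first reorder the toggles, as in~\cite{SW}. For $v$ on level $j$, put $x_v^{2t+j}=R_v(t)$. Let $X^t$ be the labeling that assigns to $v$ whichever of $x_v^t$, $x_v^{t-1}$ is defined. Then $X^t$ is obtained from $X^{t-1}$ by toggling all levels $j\equiv t\pmod 2$. We use $X^0$ as coordinates on $K$. This fixed birational change affects degrees by at most a bounded factor. For an irreducible Laurent polynomial $r$ in $X^0$, put $\nu^t(g)=\ord_rg(X^t)$. Then $\nu^t\in\Pc\sqcup\B$ and $\nu^0\in\Pc$.

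A \emph{gap} is a pair $\alpha=(i,j)$ with $1\le j\le \ell$ and $i\not\equiv j\pmod 2$. Put $p=(i-1,j)$, $q=(i+1,j)$, $u=(i,j-1)$, $w=(i,j+1)$ and $g_\alpha=x_p+x_q$. If $\nu^t\in\Pc$, then $\nu^{t+1}\in\Pc$ unless $\nu^t=g_\alpha$ for a gap with $j\equiv t\pmod2$. In that case we say that a \emph{pattern starts at $(\alpha,t)$}. The next vectors $\lambda(\nu^{t+1}),\lambda(\nu^{t+2}),\dots$ are
\[\begin{array}{llllll}
1<j<\ell:&\one_u-\one_w,&\one_u-\one_w,&0;\\
j=1:&-\one_w,&-\one_{\{p,q,w\}},&-\one_{\{p,q,w\}},&-\one_w,&0;\\
j=\ell:&\one_u,&\one_{\{p,q,u\}},&\one_{\{p,q,u\}},&\one_u,&0.
\end{array}\]
Each entry follows from the previous one by~\eqref{eq:binom}, once we know that $f\doteq g_\alpha$ throughout. To see this, note that whenever $p$ and $q$ are toggled within a pattern, both $U_p/U_q$ and $L_p/L_q$ have residue $1$. So the residue of $x_p/x_q$ stays equal to $-1$.

Let $\delta_\alpha(t)$ be the degree of the unique $r$ for which a pattern starts at $(\alpha,t)$, or $0$ if there is none. Take $\alpha=(i,1)$ and an odd $t\geq5$. By the table, the order of $g_\alpha(X^t)$ along $r$ is:
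\begin{itemize}
\item $1$ if a pattern starts at $(\alpha,t)$ or at $(\alpha,t-4)$;
\item $-1$ if a pattern starts at $((i\pm2,1),t-2)$;
\item $0$ otherwise.
\end{itemize}
Its orders along the coordinate hyperplanes are bounded, by Lemma~\ref{lem:mon}. A principal divisor has degree $0$, so
\[\delta_{(i,1)}(t)+\delta_{(i,1)}(t-4)=\delta_{(i-2,1)}(t-2)+\delta_{(i+2,1)}(t-2)+O(1).\]
Each Fourier mode in $i$ satisfies a relation $c_{m+1}+c_{m-1}=2\cos\theta\cdot c_m+O(1)$ with $\theta$ real. The fundamental solution $\sin m\theta/\sin\theta$ has absolute value at most $m$. Hence $\delta_{(i,1)}(t)=O(t^2)$.

We finish by induction on the level. Apart from bounded contributions of the coordinate hyperplanes, the poles of $x^t_{(i,j)}$ are simple and come from patterns that start on level $\max(j-1,1)$ between times $t-4$ and $t$. So $x^t_{(i,j)}$ has degree $O(t^2)$. For $j<\ell$, a pattern starting at $((i,j+1),t-1)$ gives a zero of $x^t_{(i,j)}$. Therefore $\delta_{(i,j+1)}(t-1)=O(t^2)$, and the induction continues.
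\end{proof}

\section{A recurrence for arborescence polynomials}\label{sec:rec}

The toric and bidirected recurrences of~\cite{GP} are two cases of one construction. Let the system be coefficient-free or universal. Suppose that each vertex $v$ has indegree and outdegree both equal to $d_v\geq2$. Then the number $\kappa$ of arborescences does not depend on the root. Also $\kappa\ge2$, since the edge at a leaf can be redirected.

We now keep $x_s$ as a variable. All functions below are homogeneous, so this does not affect factorizations. The set $\B$ has exactly one element $b_v^+=(\one_v,D_v)$ with vector $\one_v$, and exactly one element $b_v^-=(-\one_v,D_v^*)$ with vector $-\one_v$. We evaluate them on homogeneous functions by~\eqref{eq:val}, with $\lambda=\pm\one_v\in\Z^V$. We write $[\,\cdot\,]$ for the truth value of a statement.

Fix a permutation $\eta$ of $V$ and a monomial $\mu$. Put $F_{\eta v}(-2)=x_v$ and $F_v(-1)=1$. For $t\ge-1$ put
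\begin{equation}\label{eq:F}
\xi_v(t)=\frac{F_{\eta v}(t-1)}{F_v(t)},\qquad
F_v(t+1)=\mu\,F_{\eta v}(t)\,\gamma_v(\xi(t))\prod_w\frac{F_w(t)^{d_w-1}}{F_w(t-1)}.
\end{equation}
Then $\xi(t+1)$ is proportional to $(1/\gamma_v(\xi(t)))_v$, so $\xi(t)$ represents $R(t+1)$.

\begin{proposition}\label{prop:rec}
Suppose that \textup{(a)} and \textup{(b)} hold for both $G$ and $G^\op$, and that \textup{(c)} holds for $G$.
\begin{enumerate}
\item[(a)] Every $b\in\B$ with $\phi^{-1}b\in\Pc$ is one of the $b_w^-$.
\item[(b)] The $\gamma_v$ have no common irreducible factor as Laurent polynomials.
\item[(c)] We have $b_w^-(\gamma_v)=1-d_w-[w=\eta v]$ for all $v,w$.
\end{enumerate}
Then the $F_v(t)$ with $t\ge0$ are irreducible and pairwise coprime Laurent polynomials.
\end{proposition}

\begin{proof}
Let $r\in\Pc$ divide $\gamma_w$. By (b), the vector $\lambda(\phi r)=-(\ord_r\gamma_v)_v$ is non-zero. By (a) and (b), we get $(\ord_r\gamma_v)_v=\one_w$ and $\phi r=b_w^-$. So $r$ is unique. Since $\kappa\ge2$, the $\gamma_w$ are distinct irreducibles, and $\gamma_w\doteq\langle\phi^{-1}b_w^-\rangle$.

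Apply this to $G^\op$. It shows that $\phi b_w^+\in\Pc$, and that $b_w^+$ is the order along $\gamma_w^\op(y)$ in the coordinates $y=1/R(1)$. Formula~\eqref{eq:minor} for $M^\top$ gives $b_w^+(\Delta_v)=[v=w]$. Formula~\eqref{eq:minor} for $M$ then gives $b_w^+(\gamma_v)=1$ for all $v,w$.

By (c), $\lambda(\phi b_{\eta v}^-)=\one_v$, so $\phi b^-_{\eta v}=b_v^+$. Thus $\phi$ maps $\Pc\cup\{b_v^\pm:v\in V\}$ into itself. The other elements of $\B$ therefore contribute nothing to~\eqref{eq:master} at non-negative times.

We claim that $F_v(t)\doteq\langle\phi^{-t-1}b_v^-\rangle$. This holds for $t=-2$ and $t=-1$. Suppose that it holds for $t-1$ and $t$. Then for every homogeneous $g$,
\begin{equation}\label{eq:gxi}
g(\xi(t))\doteq\prod_{r\in\Pc}\langle\phi^{-t-1}r\rangle^{\ord_rg}\prod_wF_{\eta w}(t-1)^{b_w^+(g)}F_w(t)^{b_w^-(g)}.
\end{equation}
Indeed, this is~\eqref{eq:master} when $g$ has degree $0$, and it is the definition of $\xi_s$ when $g=x_s$. Substituting the case $g=\gamma_v$ into~\eqref{eq:F} proves the claim for $t+1$.

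So each $F_v(t)$ is irreducible or a unit. Set all variables to $1$. By~\eqref{eq:F}, $F_v(t)$ becomes $\kappa^{\theta(t)}$, where $\theta(-2)=\theta(-1)=0$ and
\[\theta(t+1)=(|E|-2n+2)\,\theta(t)-\theta(t-1)+1.\]
Since $|E|\geq2n$, we have $\theta(t)>0$ for $t\ge0$, and then $F_v(t)$ is not a unit.

Finally, suppose $F_v(t)\doteq F_{v'}(t')$ with $t\ge t'\ge0$. Then $\phi^{-(t-t')}b_v^-=b_{v'}^-$, so $F_v(t-t'-1)$ is a unit. Hence $t=t'$ and $v=v'$.
\end{proof}

In both applications $G^\op$ is isomorphic to $G$, up to renaming the edge variables. So it is enough to check the hypotheses for $G$.

\section{Toric digraphs}\label{sec:toric}

Let $e_1,e_2$ be the standard basis of $\Z^2$, and put $e=e_1+e_2$. Let $\Lambda\subset\Z^2$ be a lattice of rank $2$ that contains none of $e_1$, $e_2$, $e_1\pm e_2$. The toric digraph has vertex set $\Z^2/\Lambda$ and edges $(v,v+e_1)$ and $(v,v+e_2)$ of weight $1$. Take $\eta v=v+e$ and $\mu=\prod_vx_v$, and put $Y_{v+te}(t)=F_v(t)$. After clearing denominators, \eqref{eq:F} is the recurrence of~\cite[Section~14]{GP}. Conjecture~14.2 there asserts the first conclusion below for every $\Lambda$.

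\begin{theorem}
If $2(e_1-e_2)\notin\Lambda$, then the $Y_v(t)$ with $t\geq0$ are polynomials, and they are irreducible and pairwise coprime as Laurent polynomials. If $2(e_1-e_2)\in\Lambda$, they are not pairwise coprime.
\end{theorem}

\begin{proof}
The toggle relations read $D_v\gamma_v=\gamma_{v-e_1}+\gamma_{v-e_2}$. If $2(e_1-e_2)\in\Lambda$, then $v$ and $v'=v+e_1-e_2$ have the same in-neighbors and the same out-neighbors. Hence $\gamma_v/x_v=\gamma_{v'}/x_{v'}$. Since $Y_v(0)=\gamma_v$ is not a unit, coprimality fails.

From now on $2(e_1-e_2)\notin\Lambda$. Then distinct vertices have distinct pairs of out-neighbors and distinct pairs of in-neighbors.

\emph{Condition} (a). In Proposition~\ref{prop:cut}, two non-zero columns would give two vertices with the same out-neighbors. So there is one non-zero column $w$, and both in-neighbors of $w$ lie in $S$. Put $S'=V\setminus(S\cup\{w\})$. All in-neighbors of $S'$ lie in $S'\cup\{w\}$. If $w+e_1\in S'$, then $w+e_1-e_2\in S'$, and then $w-e_2\in S'$, which is false. Likewise $w+e_2\notin S'$. So no edge enters $S'$, and $S'$ is empty.

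\emph{Condition} (c). Fix $w$, and put $p=w-e_1$, $q=w-e_2$, $u=w-e$ and $r=x_p+x_q$. Let $G'$ be $G$ without the edges $(p,p+e_2)$ and $(q,q+e_1)$.

We claim that $G'$ is strongly connected. Otherwise, some non-empty proper subset $S$ is left only by deleted edges. By symmetry we may assume $q\in S$ and $q+e_1\notin S$. Then $w$ and $w+e_1$ lie in $S$, so the edge $(q+e_1,w+e_1)$ enters $S$. Equally many edges of direction $e_2$ enter and leave $S$, and at most one leaves. So no other edge of direction $e_2$ enters $S$. Since $q\ne w+e_1$, we get $q-e_2\in S$, and then $q-e_2+e_1\in S$. The edge from this vertex to $q+e_1$ leaves $S$, so $q-e_2+e_1=p$. This means $2(e_1-e_2)\in\Lambda$, a contradiction.

For $v\notin\{p,q\}$, the coefficient of $x_w^2$ in $\gamma_v$ comes from the arborescences of $G'$. Call it $A_u$ if $v=u$. If $v\ne u$, it has the form $rA_v$, because $u$ may point to either $p$ or $q$.

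Now merge $p$ and $q$ in $G'$, keeping one edge from $u$ and one edge to $w$. Give weight $-1$ to the other edge that entered $q$, if there is one. The result is strongly connected, and it is simple because $p-e_1\ne q-e_2$. Its arborescence polynomial at $v$ is $A_v|_{x_q=-x_p}$ times a monomial. By Lemma~\ref{lem:nonzero}, $r$ does not divide $A_v$.

Formula~\eqref{eq:val} now gives $b_w^-(\gamma_u)=-2$, and $b_w^-(\gamma_v)=-1$ for $v\notin\{u,p,q\}$. For $v\in\{p,q\}$, the polynomial $\gamma_v$ has degree at most $1$ in $x_w$, so $b_w^-(\gamma_v)\ge-1$. The toggle relation at such a $v$ therefore gives $b_w^-(D_v\gamma_v)=-2$. Since $b_w^-(D_v)=-1$, we get $b_w^-(\gamma_v)=-1$.

\emph{Condition} (b). Let $g$ be the greatest common divisor of the $\gamma_v$, with monomial factors removed. Each $\gamma_v$ has a coefficient equal to $1$, by the proof of Lemma~\ref{lem:nonzero}. So it suffices to show that $g$ is constant. If it is not, then by translation invariance it involves $x_w$.

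The polynomial $\gamma_w$ is divisible by $x_w$ and is quadratic in $x_w$. So $\gamma_w=x_wgh$, where $g$ is linear in $x_w$ and $h$ is free of $x_w$. The coefficient of $x_w$ in $g$ divides $A_u$, so it is prime to $r$. Its product with $h$ is $rA_w$, so $r$ divides $h$. Thus $r$ divides $\gamma_w$ but not $\gamma_u$, and (a) gives $\phi r=b_w^-$. Then $b_w^-(D_u^*)=\ord_rD_u=1$. However, $b_w^-(D_u^*)=0$ by~\eqref{eq:val}, since $u\neq w$ and the in-neighbors of $u$ are not the pair $\{p,q\}$. This contradiction proves (b), and Proposition~\ref{prop:rec} applies.

\emph{Polynomiality.} Let $\nu$ be the order along a variable. For a toric digraph $\prod_vD_v=\prod_vD_v^*$, so this product is conserved. Hence $\sum_v\nu(D_v(\xi(t)))=-1$ for all $t$. Each $D_v(\xi(t))$ is a sum of subtraction-free expressions, so its order is the least order of its terms. By~\eqref{eq:minor},
\[\nu(\Delta_v(\xi(t)))\ge\sum_{v'\ne v}\nu(D_{v'}(\xi(t)))=-1-\nu(D_v(\xi(t))).\]
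By~\eqref{eq:F} we have $\xi_v(t+1)=\xi_v(t)/(\mu\,\Delta_v(\xi(t)))$, and $\nu(\mu)=1$. Therefore
\[\nu(\xi_v(t+1))\le\min\bigl(\nu(\xi_{v+e_1}(t)),\,\nu(\xi_{v+e_2}(t))\bigr).\]
Starting from $\xi(-1)=x$, we get $\nu(\xi_v(t))\le0$ for all $t\ge0$. So $F_v(t)=F_{v+e}(t-1)/\xi_v(t)$ has non-negative order, by induction.
\end{proof}

\section{Bidirected digraphs}\label{sec:bi}

Let $G_0$ be a connected graph with $n\geq3$ vertices, and let $G$ contain both orientations of each of its edges. We consider the universal system with coefficients. Let $\beta=|E|/2-n+1$ be the cycle rank of $G_0$.

With $\eta=\mathrm{id}$ and $\mu=1$, the functions $Y_v(t)=F_v(t)$ are those of~\cite[Section~15]{GP}, with edge weights included as in Example~15.6 there. That section also introduces
\[Z_v(t)=\frac{D_v(\xi(t))}{Y_v(t)}\prod_{(v,w)\in E}Y_w(t),\qquad t\ge-1.\]
Conjectures~15.2 and~15.4 of~\cite{GP} assert that all $Y_v(t)$ and $Z_v(t)$ are Laurent polynomials, and that the $Y_v(t)$ are pairwise coprime.

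\begin{theorem}\label{thm:bi}
All $Y_v(t)$ and $Z_v(t)$ are Laurent polynomials. The $Y_v(t)$ are pairwise coprime if and only if $G_0$ is $2$-connected or a tree. If $G_0$ is $2$-connected, then $Y_v(t)$ is irreducible for $t\geq0$, and the algebraic entropy is $\log(\beta+\sqrt{\beta^2-1})$.
\end{theorem}

\begin{proof}
Suppose first that $G_0$ is $2$-connected.

\emph{Condition} (a). The weights are independent variables, so the matrix in Proposition~\ref{prop:cut} has just one non-zero column $w$. Since $w$ is not a cut vertex, $S=V\setminus\{w\}$.

\emph{Condition} (b). The polynomial $\gamma_v$ does not involve the edge variables $x_{vw}$. So a common factor involves no edge variable. Distinct arborescences give distinct monomials in the edge variables, so such a factor divides a monomial.

\emph{Condition} (c). The degree of $\gamma_v$ in $x_w$ is $d_w-1+[v=w]$. For $v\neq w$, it is attained by an arborescence that contains a shortest path from $w$ to $v$ and sends all other neighbors of $w$ to $w$. Expand the leading coefficient in the variables $x_{wu}$. Each non-zero coefficient of this expansion is a monomial in the variables $x_{uw}$ times a polynomial free of them. So it is not divisible by $\sum_ux_{uw}/x_u$. Now~\eqref{eq:val} gives (c).

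Thus Proposition~\ref{prop:rec} applies. For $g=x_vD_v$ we have $b_w^+(g)\ge[w=v]$ and $b_w^-(g)\ge-[(v,w)\in E]$. So $Z_v(t)$ is a Laurent polynomial by~\eqref{eq:gxi}.

\emph{Entropy.} Any vertex $w$ is a leaf of some spanning tree, so $\ord_{x_w}\gamma_v=[v=w]$. Together with the degrees found above, this shows that $\phi$ exchanges the monomial valuations with vectors $\one_w$ and $-\one_w$.

Let $\delta_v(t)$ be the degree in the vertex variables of the irreducible hypersurface defined by $Y_v(t)$, with $\delta_v(-2)=\delta_v(-1)=0$. For $g$ of degree $0$, the divisor of $g(\xi(t))$ has degree $0$, and we read it off from~\eqref{eq:gxi}. The choice $g=x_v/x_s$ shows that $\delta_v(t)=\delta(t)$ does not depend on $v$. The choice $g=\gamma_v/x_s^{n-1}$ gives
\[\delta(t+1)=2\beta\,\delta(t)-\delta(t-1)+c_t.\]
Here $c_t$ comes from the coordinate hyperplanes. It equals $n-2$ for odd $t$ and $2\beta$ for even $t$. Since $c_t$ is positive and bounded, $\delta(t)$ has exponential growth rate $\beta+\sqrt{\beta^2-1}$. By coprimality, so does $\deg R(t)$.

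Counting edge variables can only increase the degrees. By Lemma~\ref{lem:mon} it changes the two relations only by bounded terms, so the growth rate stays the same.

\emph{General graphs.} For a tree, all $Y_v(t)$ are monomials and the claims are clear. Now suppose that $G_0$ has both a cycle and a cut vertex. For a block $B$ of $G_0$, let $\pi_B(v)$ be the vertex of $B$ nearest to $v$. A superscript $B$ refers to the system on $B$. Then
\[\gamma_v=\prod_B\gamma^B_{\pi_B(v)},\qquad \Delta_v=\prod_B\Delta^B_{\pi_B(v)}.\]
Choose a block $B$ with a cycle, a cut vertex $w\in B$, and a neighbor $u\notin B$ of $w$. Then $\gamma_w^B$ divides both $Y_u(0)$ and $Y_w(0)$, so coprimality fails.

The product formula also shows that the $R$-system restricts to the $R$-system of each block. Hence $Y_v(t)=C(t)\prod_BY^B_{\pi_B(v)}(t)$, where $C(t)$ does not depend on $v$, and $C(-2)$ and $C(-1)$ are units. Rewrite~\eqref{eq:F} as
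\[Y_v(t+1)Y_v(t-1)=Y_v(t)^2\,\Delta_v(\xi(t))\prod_wY_w(t)^{d_w-2},\]
and divide by the same identities for the blocks. We obtain
\[C(t+1)C(t-1)=C(t)^{2\beta}\prod_B\prod_{w\in B}Y_w^B(t)^{2\beta(B,w)},\]
where $\beta(B,w)\ge0$ is the cycle rank of the connected subgraph induced on $\pi_B^{-1}(w)$. Since $\beta\ge1$, induction shows that $C(t)$ and $C(t)/C(t-1)$ are Laurent polynomials. Therefore so is $Y_v(t)$.

Finally, the ratio $c_B=Y_w(t)/Y_w^B(t)$ is the same Laurent polynomial for all $w\in B$. Since $D_v=\sum_{B\ni v}D_v^B$, we get
\[Z_v(t)=\sum_{B\ni v}Z_v^B(t)\,c_B^{\,d_v^B-1}\prod_{(v,w)\in E,\ w\notin B}Y_w(t),\]
which is a Laurent polynomial.
\end{proof}

As in the example of Hietarinta and Viallet~\cite{HV}, confinement here coexists with positive entropy. The next bound appears in~\cite[Corollary~15.7]{GP}, conditionally on Conjecture~15.2 there.

\begin{corollary}
Every $R$-system on $n\ge3$ vertices has algebraic entropy at most $\operatorname{arccosh}\binom{n-1}2$. The universal system of the complete digraph attains this bound.
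\end{corollary}

\begin{proof}
The complete graph has $\beta=\binom{n-1}2$. By Lemma~\ref{lem:nonzero}, each step of its universal system specializes to the corresponding step for any strongly connected weighted digraph on the same vertices. Specialization cannot increase degrees.
\end{proof}

\begin{remark}
Several questions of~\cite{GP} are not answered here. Theorem~\ref{thm:tau} gives the strong $\tau$-sequences predicted for octagon posets and for antimorphic digraphs. We have not proved the quadratic degree bound for octagons, and we do not address the particular substitutions conjectured for antimorphic digraphs and in~\cite[Sections~11 and~12]{GP}. We also do not know whether the polynomials of Sections~\ref{sec:toric} and~\ref{sec:bi} have non-negative coefficients.
\end{remark}

\end{document}
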